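\documentclass[12pt,a4paper,aps,nofootinbib]{revtex4}
\usepackage{amsmath,amssymb}
\newtheorem{result}{Result}
\begin{document}

\title{Stability of split and contracted branes in teleparallel $f(T)$ gravity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine which five-dimensional $f(T)$ theories have only linearly stable thick branes. For reflection-symmetric branes built from one canonical scalar, this happens if and only if $f$ is concave over the range of the torsion scalar. If $f_{TT}>0$ anywhere in that range, there are smooth branes with arbitrarily many scalar tachyons, although $f_T>0$. The instability is driven by contraction: a sub-brane of width $\varepsilon$ carries a mode with $m^2\simeq C/\varepsilon$, and we find the constant $C<0$ explicitly. For the two standard warp factors, we prove that $T+kT^n$ is stable for all allowed parameters. The model $T+\alpha T^2+\beta T^3$ can be unstable only if $\alpha,\beta>0$, and it is unstable on an open set of such couplings. Finally, we show that the differential configurational entropy does not detect these tachyons and has no minimum among stable polynomial theories.
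\end{abstract}

\maketitle

\section{Introduction}

Thick branes replace the thin wall of Randall and Sundrum \cite{RS} by a smooth scalar kink \cite{DeWolfe,Gremm}. In general relativity, a flat brane made of one canonical scalar is linearly stable whatever the shape of the kink \cite{DeWolfe,Giovannini,KKS}. One can therefore split or contract the wall freely. It is natural to ask whether this freedom survives when gravity is modified.

Teleparallel $f(T)$ gravity is a good setting for the question, because torsion alone produces internal structure. Double kinks were found in Refs.~\cite{Yang,Menezes}, larger numbers of sub-branes in Ref.~\cite{Wang}, and compact-like profiles in Ref.~\cite{MLA}. The tensor fluctuations were shown to be stable in Ref.~\cite{Guo}, and their resonances and quasinormal modes were studied in Refs.~\cite{Tan,QNM}. The closest work to ours is that of Zhao, Liu and Yang \cite{ZLY}, who obtained the quadratic action of every sector. They showed that the vector and tensor modes are stable when $f_T>0$. In the scalar sector they treated one family of solutions of $f=T+\alpha T^2$, and inferred stability from plots of the effective potential. To our knowledge, no condition on $f$ for scalar stability, and no unstable brane with a canonical scalar, has been given.

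Another approach uses the differential configurational entropy (DCE) \cite{GS,CdR}. Moreira, Lima and Almeida \cite{MLA} evaluated it numerically for $f_1=T+kT^n$ and $f_2=T+\alpha T^2+\beta T^3$. They took its minima as the most stable branes, and hence as the preferred forms of $f$. Here we decide stability from the fluctuation spectrum, for general $f$. Our main result is that all branes of a theory are stable exactly when $f_{TT}\le0$. In particular, $T+\alpha T^2$ has unstable branes for every $\alpha>0$. We also settle the model $f_1$ completely for both warp factors of Ref.~\cite{MLA}, find tachyons in the model $f_2$, and prove that the DCE cannot replace the spectral test.

In Sec.~\ref{sec1} we reduce stability to the sign of a quadratic form and then study that form case by case. Sec.~\ref{sec2} deals with the DCE, and Sec.~\ref{sec3} collects our conclusions.

\section{Teleparallel $f(T)$ gravity: Brane fluctuations}
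\label{sec1}

Let $e_a$, with $a=0,1,2,3,5$, be the vielbein, and let $\nabla$ be the Levi-Civita derivative. The contorsion is $K_{abc}=e_b\cdot\nabla_{e_c}e_a$, with trace $v_b=K^a{}_{ba}$. The superpotential and the torsion scalar are
\begin{align}\label{ST}
2S_{abc}=K_{bca}+\eta_{ac}v_b-\eta_{ab}v_c,\qquad T=K_{abc}K^{cba}-v_av^a .
\end{align}
The action $-\int\sqrt{-g}\,[\frac14f(T)+\frac12(\partial\phi)^2+V(\phi)]\,d^5x$ gives $\nabla^2\phi=V_\phi$ and \cite{LSB}
\begin{align}\label{field}
FG_{ab}+\tfrac12(f-TF)\eta_{ab}+X_{ab}=2\mathcal T_{ab},\qquad X_{ab}=2S_{ab}{}^c\,e_c(F).
\end{align}
Here $F=f_T$, $G_{ab}$ is the Einstein tensor, and $\mathcal T_{ab}$ is the stress tensor of $\phi$.

The background is $ds^2=e^{2A(y)}\eta_{\mu\nu}dx^\mu dx^\nu+dy^2$, with the diagonal vielbein. We put $H=-A'$, so that $T=-12H^2$. A prime denotes $d/dy$ and a dot denotes $d/dH$. Define
\begin{align}
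P=HF,\qquad J=\dot P=f_T+2Tf_{TT},\qquad U=\tfrac1{12}f+2H^2F ,
\end{align}
so that $\dot U=2HJ$. The background equations are
\begin{align}\label{bg}
\phi'^2=\tfrac32P'=\tfrac32JH',\qquad V=\tfrac12\phi'^2-3U,\qquad \phi''-4H\phi'=V_\phi .
\end{align}

By a \emph{brane} we mean a smooth solution with the following properties:
\begin{itemize}
\item[(i)] $A$ is even, $A(0)=0$, $H'$ is positive and bounded, and $H\to H_\infty<\infty$ as $y\to\infty$;
\item[(ii)] $\phi'>0$ and $\phi''/\phi'$ is bounded.
\end{itemize}
We assume that $f$ is smooth on $[-12H_\infty^2,0]$ and that $f_{TT}$ does not vanish on a whole interval. This covers every nonlinear polynomial; a linear $f$ is general relativity.

We call a warp factor \emph{admissible} if it obeys (i) and $H''/H'$ is bounded. It then defines a brane whenever $J>0$ on $[0,H_\infty]$, with $\phi$ and $V$ read off from Eq.~(\ref{bg}). For polynomial $f$ one may also allow $J(H_\infty)=0$, because $H'/(H_\infty-H)$ is bounded. The warp factors used in Ref.~\cite{MLA},
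\begin{align}\label{warps}
A_1=-p\ln\cosh\lambda y,\qquad A_2=\ln\big\{\tanh[\lambda(y+c)]-\tanh[\lambda(y-c)]\big\}+\text{const},
\end{align}
are admissible for all $p,\lambda,c>0$.

Since $P(0)=0$ and $P'>0$, every brane has $F>0$ on $[0,H_\infty]$. The known stability condition $f_T>0$ therefore holds automatically.

We now perturb the brane by a plane wave in $x^\mu$ with real spatial momentum and $\Box=\eta^{\mu\nu}\partial_\mu\partial_\nu=m^2$. The frequency is real if $m^2\ge0$. We call the brane \emph{stable} if no smooth normalizable mode with $m^2\notin[0,\infty)$ changes the metric or the scalar, other than by a diffeomorphism. The norms are those of the kinetic terms and are given below.

The fluctuation equations were first obtained in Ref.~\cite{ZLY}, in the gauge $\delta T=0$. Reaching that gauge requires dividing by $T'$, which vanishes at $y=0$. We rederive the equations briefly, because we need to control the modes at that point.

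Write $i,j=0,\dots,3$, and set $B_{ij}=e_j\cdot\nabla_{e_i}e_5$, $\theta=B^i{}_i$ and $\Omega_j=e_j\cdot\nabla_{e_i}e^i$. The only contorsion in the background is $B_{ij}=-H\eta_{ij}$. To first order, Eq.~(\ref{ST}) therefore gives $T=-\frac34\theta^2$ and
\begin{align}\label{X}
X_{55}=0,\quad X_{5j}=F'\Omega_j,\quad X_{j5}=3He_j(F),\quad X_{ij}=e_5(F)(\theta\eta_{ij}-B_{ij}).
\end{align}
For $m^2\neq0$, a change of the coordinates $x^\mu$ brings any perturbation to the form
\begin{gather}
ds^2=(1+u)^2dy^2+e^{2A}[(1+2\psi)\eta_{\mu\nu}+h_{\mu\nu}](dx^\mu+N^\mu dy)(dx^\nu+N^\nu dy),\nonumber\\
e_5=\bar e_5+b^i\bar e_i,\qquad e_i=\bar e_i-b_i\bar e_5+\Lambda_i{}^j\bar e_j .
\end{gather}
Here $h_{\mu\nu}$ is transverse and traceless, $\bar e_5$ is the unit normal to the slices of constant $y$, and $\bar e_i=e^{-A}[(1-\psi)\delta_i^\mu-\frac12h_i{}^\mu]\partial_\mu$. The fields $b_i$ and $\Lambda_{ij}=-\Lambda_{ji}$ are the ten Lorentz modes. If $\mathcal K_{ij}$ is the extrinsic curvature of the slices, then
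\begin{gather}
B_{ij}=\mathcal K_{ij}+\bar e_i(b_j),\qquad e_j(F)=\bar e_j(\delta F)-F'b_j,\nonumber\\
\Omega_j=-3\bar e_j(\psi)+\bar e^i(\Lambda_{ij})-3Hb_j .
\end{gather}

The antisymmetric part of Eq.~(\ref{field}) is $X_{[ab]}=0$. We insert $F'=-24HH'f_{TT}$ and $\delta F=6Hf_{TT}\delta\theta$, and cancel $Hf_{TT}$, which is nonzero on a dense set. This gives
\begin{align}\label{anti}
\partial_{[i}b_{j]}=0,\qquad \partial^i\Lambda_{ij}=0,\qquad H\delta\theta=4H'\psi .
\end{align}
The last relation has a known cosmological counterpart \cite{GK}. Here it forces $\psi(0)=0$. Thus $\psi/H$ is smooth, and a smooth shift of $y$ sets $\psi=0$ everywhere. In this gauge $\delta\theta=\delta T=\delta F=0$, and the mixed components of $X$ vanish in the frame $\bar e_a$.

The transverse part of the mixed equation then sets the transverse part of $N^\mu$ to zero. The divergence-free $\Lambda_{ij}$ drop out of all equations and affect neither the metric nor the scalar. The tensor obeys \cite{Guo}
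\begin{align}\label{tensor}
-(e^{4A}Fh_{\mu\nu}')'=m^2e^{2A}Fh_{\mu\nu},
\end{align}
with norm $\int e^{2A}F|h_{\mu\nu}|^2dy$.

In the scalar sector we write the covariant components as $N_\mu=\partial_\mu\sigma$ and $b_\mu=\partial_\mu(\sigma+\tau)$, and abbreviate $D=m^2e^{-2A}$. Then $\mathcal K^\mu{}_\nu=-H(1-u)\delta^\mu_\nu-e^{-2A}\partial^\mu\partial_\nu\sigma$. The condition $\delta\theta=0$, the mixed equation and the normal equation are
\begin{gather}
4Hu+D\tau=0,\qquad -3Pu=2\phi'\delta\phi,\nonumber\\
-3P(4Hu-D\sigma)=2(\phi'\delta\phi'-\phi'^2u-V_\phi\delta\phi).\label{cons}
\end{gather}
The tangential equation has a part along $\delta^\mu_\nu$ and a part along $\partial^\mu\partial_\nu-\delta^\mu_\nu\Box$. These two and the scalar equation read
\begin{gather}
3(Pu)'+3(P'-4HP)u=-2(\phi'\delta\phi'-\phi'^2u+V_\phi\delta\phi),\label{tr}\\
F(\sigma'-2H\sigma-u)=F'\tau,\label{tf}\\
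\delta\phi''-4H\delta\phi'+(D-V_{\phi\phi})\delta\phi=\phi'(u'+D\sigma)+2V_\phi u .\label{kg}
\end{gather}

Let us introduce
\begin{align}\label{wq}
w=e^{4A}\frac{P'}{P^2},\qquad q=4H\frac{F'}{F}=4H'\Big(\frac JF-1\Big)=-96H^2H'\frac{f_{TT}}{f_T}.
\end{align}
The general solution of Eq.~(\ref{cons}) depends on one function $\zeta$:
\begin{align}\label{lift}
\delta\phi=\frac{\phi'}{P}\zeta,\quad u=-e^{-4A}w\zeta,\quad m^2\sigma=e^{-2A}w\zeta',\quad m^2\tau=4He^{-2A}w\zeta .
\end{align}
With Eq.~(\ref{bg}), Eq.~(\ref{tr}) becomes an identity, and Eq.~(\ref{tf}) becomes
\begin{align}\label{master}
-(w\zeta')'+qw\zeta=m^2e^{-2A}w\zeta .
\end{align}
Equation (\ref{kg}) becomes $\delta\phi''-4H\delta\phi'+D\delta\phi=M^2\delta\phi$, where
\begin{align}\label{M}
M^2=V_{\phi\phi}+8H\frac{P'}{P}+2\frac{P'^2}{P^2}-4\frac{P'\phi''}{P\phi'}
=\frac{(\phi'/P)''-4H(\phi'/P)'}{\phi'/P}+q .
\end{align}
The first expression agrees with Eq.~(33) of Ref.~\cite{ZLY}, whose $H$ is our $-H$. The second follows from $\phi'''-4H\phi''=(V_{\phi\phi}+4H')\phi'$, and shows that Eq.~(\ref{kg}) is again Eq.~(\ref{master}).

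All scalar equations thus reduce to Eq.~(\ref{master}). It has the factorized form familiar from general relativity, plus the single term $q$. A mass term of similar origin occurs for the curvature perturbation in teleparallel cosmology \cite{GO}.

We next turn Eq.~(\ref{master}) into a spectral problem on $(0,\infty)$. Put
\begin{align}\label{Q}
d\mu=e^{-2A}w\,dy,\qquad \|\zeta\|^2=\int_0^\infty|\zeta|^2d\mu,\qquad Q[\zeta]=\int_0^\infty w\,(\zeta'^2+q\zeta^2)\,dy .
\end{align}
The norm equals the kinetic norm $\frac23\int_0^\infty e^{2A}|\delta\phi|^2dy$.

With $q$ omitted, both ends are in Weyl's limit point case \cite{Teschl}, because at each end one solution with $m^2=0$ is not normalizable. At $y=0$ this is the constant, since $w\propto y^{-2}$. At infinity it is $Y=1+\int_1^ydy/w$, since the Schwarz inequality gives
\begin{align}
\infty=\Big(\int_1^\infty e^{-A}dy\Big)^2\le\int_1^\infty Y^2d\mu\int_1^\infty\frac{Y'}{Y^2}dy\le\int_1^\infty Y^2d\mu .
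\end{align}
This operator is therefore essentially self-adjoint on $C_c^\infty(0,\infty)$, and it is non-negative. The same argument at $y=\pm\infty$ shows that Eq.~(\ref{tensor}) has only $m^2\ge0$.

Restoring $q$ adds the potential $e^{2A}q$, which is bounded and vanishes at both ends. Hence the scalar spectrum is real, and its negative part consists of isolated eigenvalues given by the min-max principle for $Q$.

It remains to match these eigenvalues with modes on the whole line. Near $y=0$, the substitution $\zeta=y^3\hat\zeta$ turns Eq.~(\ref{master}) into a radial elliptic equation on $\mathbb R^5$ with smooth coefficients. It has a smooth even solution with $\hat\zeta(0)=1$. By reduction of order, every independent solution has $\zeta(0)\neq0$ and is not normalizable. An eigenfunction therefore extends to a smooth odd function of order $y^3$, and all the fields in Eq.~(\ref{lift}) are smooth at $y=0$.

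For $m^2<0$, Agmon's estimate \cite{Agmon} gives $\|e^{\kappa z}\zeta\|<\infty$ for some $\kappa>0$, where $z=\int_0^ye^{-A}dy$. Now $z$ grows exponentially with $y$, while $w'/w$ is bounded at large $y$. Using Eq.~(\ref{master}) on unit intervals, we see that $\zeta$, $\zeta'$ and the fields (\ref{lift}) decay faster than any exponential of $y$. Each negative eigenvalue is thus a smooth, localized solution of all the linearized equations. At zero spatial momentum it grows as $e^{|m|t}$.

Conversely, a nontrivial normalizable scalar mode restricts to an eigenfunction on one of the two half-lines. We have proved the following criterion.

\begin{result}\label{r1}
A brane is stable if and only if $Q\ge0$ on $C_c^\infty(0,\infty)$. The number of tachyons is the largest dimension of a subspace on which $Q$ is negative definite.
\end{result}

Since $w$ is integrable at infinity and $q$ is bounded, we may also test $Q$ on Lipschitz functions that vanish near $0$ and are constant at large $y$.

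\subsection{The case of a general profile $f(T)$}

If $f_{TT}\le0$, then $q\ge0$ by Eq.~(\ref{wq}). Every brane is then stable, however many sub-branes it has and however thin they are.

To see what happens otherwise, we add to a central wall $\mathcal N$ pairs of sub-branes of width $\varepsilon$:
\begin{align}\label{family}
H=p\lambda\tanh\lambda y+\frac\Delta2\sum_{j=1}^{\mathcal N}\Big(\tanh\frac{y-c_j}{\varepsilon}+\tanh\frac{y+c_j}{\varepsilon}\Big),
\end{align}
with $\Delta>0$ and $0<c_1<\dots<c_{\mathcal N}$. This warp factor is $A_1$ plus multiples of warp factors of type $A_2$. It is admissible, and $H_\infty=p\lambda+\mathcal N\Delta$. We assume $J>0$ on $[0,H_\infty]$.

As $\varepsilon\to0$, $A$ tends uniformly to $A_*=A_1-\Delta\sum_j\max(|y|-c_j,0)$. Across the $j$th sub-brane, $H$ rises from $H_j^-=p\lambda\tanh\lambda c_j+(j-1)\Delta$ to $H_j^+=H_j^-+\Delta$. Define
\begin{align}\label{C}
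C_j=-\frac{192\,e^{2A_*(c_j)}}{\Delta\,[P(H_j^-)^{-1}-P(H_j^+)^{-1}]}
\int_{H_j^-}^{H_j^+}\frac{Jf_{TT}}{f_T^3}\,(H-H_j^-)(H_j^+-H)\,dH .
\end{align}
We shall show that these numbers govern the negative spectrum. Write
\begin{align}
\varepsilon Q[\zeta]=\varepsilon\int w\zeta'^2dy+\int W\zeta^2d\mu,\qquad W=\varepsilon e^{2A}q,\qquad d\mu=e^{2A}\frac{J}{P^2}dH,
\end{align}
and let $I_j=[c_j-R\varepsilon,c_j+R\varepsilon]$. We always take $\varepsilon\to0$ first and $R\to\infty$ afterwards. Two facts follow from Eqs.~(\ref{wq}) and (\ref{family}).

\begin{itemize}
\item[(a)] There is a constant $K$, independent of $R$ and $\varepsilon$, such that $|W|\le K$ everywhere and $|W|\le K(\varepsilon+e^{-2R})$ outside the intervals $I_j$.
\item[(b)] On $I_j$, with $\xi=(y-c_j)/\varepsilon$, we have $H\to H_j^-+\frac\Delta2(1+\tanh\xi)$ and $\varepsilon H'\to\frac2\Delta(H-H_j^-)(H_j^+-H)$ uniformly. Hence $\varepsilon w$ and $d\mu/d\xi$ converge uniformly to positive functions on $[-R,R]$. The $\mu$-average $\overline W_j$ of $W$ over $I_j$ tends to $C_j$ in the double limit.
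\end{itemize}

For an upper bound, let $\zeta_j$ equal $1$ for $|y-c_j|\le\varepsilon^{1/3}$ and fall linearly to $0$ at $|y-c_j|=2\varepsilon^{1/3}$. Its gradient term in $\varepsilon Q$ is $O(\varepsilon^{1/3})$. The part of its support outside $I_j$ has $\mu$-measure $O(\varepsilon^{1/3}+e^{-2R})$. Therefore
\begin{align}\label{up}
\varepsilon Q[\zeta_j]/\|\zeta_j\|^2\to C_j ,
\end{align}
and the $\zeta_j$ have disjoint supports for small $\varepsilon$.

For a lower bound, fix $\eta>0$. On $I_j$, split any $\zeta$ into its $\mu$-average $\Pi_j\zeta$ and a remainder $\zeta_j^\perp$, both extended by zero. By (a) and the Schwarz inequality,
\begin{align}\label{pot}
\int_{I_j}W\zeta^2d\mu\ge(\overline W_j-\eta)\|\Pi_j\zeta\|^2-(K+K^2/\eta)\|\zeta_j^\perp\|^2 .
\end{align}
By (b) and the Poincar\'e inequality on $[-R,R]$,
\begin{align}
\varepsilon\int_{I_j}w\zeta'^2dy=\frac1\varepsilon\int_{-R}^R(\varepsilon w)(\partial_\xi\zeta)^2d\xi\ge\frac{\gamma_R}{\varepsilon}\|\zeta_j^\perp\|^2 ,
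\end{align}
where $\gamma_R>0$ does not depend on $\varepsilon$. For small $\varepsilon$ this absorbs the last term of Eq.~(\ref{pot}). Outside the $I_j$ we use (a). For $R$ large and then $\varepsilon$ small, we obtain
\begin{align}\label{low}
\varepsilon Q[\zeta]\ge\sum_jC_j\|\Pi_j\zeta\|^2-3\eta\|\zeta\|^2 .
\end{align}
The $\Pi_j$ are mutually orthogonal projections of rank one, and $\eta$ is arbitrary. The min-max principle, applied to Eqs.~(\ref{up}) and (\ref{low}), gives the law of contraction.

\begin{result}\label{r2}
Let $C_{(1)}\le\dots\le C_{(r)}$ be the negative numbers among the $C_j$. For small $\varepsilon$ the brane (\ref{family}) has at least $r$ tachyons, and the lowest $r$ obey
\begin{align}
\lim_{\varepsilon\to0}\varepsilon\,m_j^2=C_{(j)},\qquad j=1,\dots,r .
\end{align}
Their growth rates diverge as $\varepsilon^{-1/2}$.
\end{result}

Now fix $H_\infty$, and suppose that $f_{TT}>0$ at some point of $[-12H_\infty^2,0]$. Then $f_{TT}>0$ for $H$ in some interval $(H_0,H_0+2d)\subset(0,H_\infty)$. Given $\mathcal N$, take $\Delta<d/\mathcal N$ and $p\lambda=H_\infty-\mathcal N\Delta$, which exceeds $H_0+d$. Choose the $c_j$ so that $p\lambda\tanh\lambda c_j\in(H_0,H_0+d)$. Every $[H_j^-,H_j^+]$ then lies in $(H_0,H_0+2d)$, so every $C_j$ is negative. Together with the concave case, this proves our main result.

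\begin{result}\label{r3}
Fix $H_\infty>0$ and let $f_T+2Tf_{TT}>0$ on $[-12H_\infty^2,0]$. All branes with this asymptotic curvature are stable if and only if $f_{TT}\le0$ on that interval. Otherwise, for every $\mathcal N$ and every $m_0>0$, one of them has at least $\mathcal N$ tachyons with $m^2<-m_0^2$.
\end{result}

Here the potential $V$ varies with the brane, as is usual when the warp factor is prescribed. For example, take $f=T+\alpha T^2$ with $0<72\alpha H_\infty^2<1$. Then all $C_j$ are negative, and every brane (\ref{family}) with thin enough sub-branes is unstable, however small $\alpha$ is.

\subsection{The case $f_1(T)=T+kT^n$}

A theory that is not concave can still have stable branes. We now give a sufficient condition, using the classical method of positive supersolutions. Suppose that
\begin{align}\label{hyp}
(\ln H)''\le0\ \text{ for } y>0,\qquad \ddot F\le0\ \text{ wherever }\dot F<0\ \text{ in }(0,H_\infty).
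\end{align}
Put $\ell=H'/H$ and $Z=\int_0^H(F^2/J)\,dH$. Then $wZ'=e^{4A}\ell^2$, and so
\begin{align}\label{super}
\mathcal R\equiv-(wZ')'+qwZ=e^{4A}\Big[-2\ell\ell'+4H\ell^2\Big(1+\frac{J\dot FZ}{F^3}\Big)\Big].
\end{align}
For $\chi\in C_c^\infty(0,\infty)$, an integration by parts gives
\begin{align}
Q[Z\chi]=\int_0^\infty(wZ^2\chi'^2+Z\mathcal R\chi^2)\,dy .
\end{align}
Stability therefore follows if $\mathcal R\ge0$.

The first term of Eq.~(\ref{super}) is non-negative by Eq.~(\ref{hyp}), and so is the second where $\dot F\ge0$. Once $\dot F$ is negative it cannot increase. The remaining set is thus empty or an interval $(H_0,H_\infty)$, with $\dot F(H_0)=0$. On $[0,H_0]$ we have $J\ge F$, so
\begin{align}
F^2/J\le F\le F(H_0)=(F^2/J)(H_0).
\end{align}
On $(H_0,H_\infty)$ we have $J<F$ and $\dot J=2\dot F+H\ddot F\le2\dot F<0$. Hence $\dot J/J\le2\dot F/F$, and $F^2/J$ is non-decreasing there. These two statements imply $Z\le HF^2/J$ for $H>H_0$, and so
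\begin{align}
1+\frac{J\dot FZ}{F^3}\ge1+\frac{H\dot F}{F}=\frac JF>0 .
\end{align}
Thus $\mathcal R\ge0$ everywhere.

Both warp factors (\ref{warps}) satisfy the first condition in Eq.~(\ref{hyp}). Indeed, they give
\begin{align}
H=p\lambda\frac{\sinh\lambda y}{\cosh\lambda y}\qquad\text{and}\qquad H=\frac{\lambda\sinh2\lambda y}{\cosh[\lambda(y+c)]\cosh[\lambda(y-c)]},
\end{align}
while $\ln\sinh$ is concave and $\ln\cosh$ is convex. For $f_1$ we have $F=1+nk(-12H^2)^{n-1}$, so $\ddot F=(2n-3)\dot F/H$ and the second condition holds for $n\ge2$. Moreover $J$ is monotonic in $H$, so a real scalar field requires $J>0$ on $[0,H_\infty)$ and gives a brane.

\begin{result}\label{r4}
Every brane obeying Eq.~(\ref{hyp}) is stable. In particular, $f_1$ with either warp factor (\ref{warps}) is stable for every integer $n\ge2$ and all $k\ne0$, $p$, $\lambda$, $c$ for which the scalar field is real.
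\end{result}

The case of $n=2$ and $A_1$ proves the conclusion drawn from plots in Ref.~\cite{ZLY}. Result~\ref{r4} also shows that the passage from a kink to a double kink in these models involves no change of linear stability.

\subsection{The case $f_2(T)=T+\alpha T^2+\beta T^3$}
\label{cubic}

Here
\begin{align}
F=1-24\alpha H^2+432\beta H^4,\qquad J=1-72\alpha H^2+2160\beta H^4 .
\end{align}
If $\beta\le0$, then $\ddot F-\dot F/H=3456\beta H^2\le0$. If $\alpha\le0\le\beta$, then $\dot F\ge0$. In both cases the second condition in Eq.~(\ref{hyp}) holds. Only the quadrant $\alpha,\beta>0$ remains.

There we use an observation that holds for any admissible warp factor. Suppose that a smooth function $J_0\ge0$, with $J_0(0)>0$, vanishes at $H(y_0)$ for some $y_0>0$. Let $F_0=H^{-1}\int_0^HJ_0\,dH$, and suppose that
\begin{align}\label{neck}
0<J_0<F_0\qquad\text{for } y>y_0 .
\end{align}
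The functions (\ref{wq}) built from $J_0$ satisfy $w=O((y-y_0)^2)$ near $y_0$, and $qw<0$ for $y>y_0$. Let $\zeta$ vanish for $y\le y_0$, rise linearly to $1$ at $y_0+\eta$, and equal $1$ afterwards. Then
\begin{align}
Q[\zeta]=\int_{y_0}^\infty qw\,dy+O(\eta),
\end{align}
which is negative for small $\eta$. For this fixed $\zeta$, $Q[\zeta]$ depends continuously on $J$ in the uniform norm. Hence \emph{every $J>0$ that is uniformly close enough to $J_0$ gives an unstable brane}.

For $f_2$, take $\alpha=\alpha_0>0$ and $\beta=3\alpha_0^2/5$, and put $x=36\alpha_0H^2$. Then
\begin{align}
J_0=(1-x)^2,\qquad F_0-J_0=\tfrac45\,x\,(\tfrac53-x).
\end{align}
Equation (\ref{neck}) holds if $1<36\alpha_0H_\infty^2\le5/3$. Moreover, $J>0$ for all $H$ as soon as $\beta>3\alpha^2/5$.

\begin{result}\label{r5}
With either warp factor (\ref{warps}), the branes of $f_2$ are stable unless $\alpha>0$ and $\beta>0$. For any admissible warp factor and any $\alpha_0$ with $1<36\alpha_0H_\infty^2\le5/3$, all couplings with $\beta>3\alpha^2/5$ that are close enough to $(\alpha_0,3\alpha_0^2/5)$ give unstable branes.
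\end{result}

In these unstable solutions $\phi'$ nearly vanishes at $\pm y_0$, so the wall separates into a central kink and two outer ones. As an example, take $A_1$ with $p=\lambda=1$ and $\beta=0.001$, as in Ref.~\cite{MLA}. Then $\alpha_0=1/\sqrt{600}$ and $36\alpha_0\approx1.47$, so the brane is unstable for all $\alpha$ in an interval just below $\alpha_0$.

\section{DCE: Entropy and linear stability}
\label{sec2}

We now fix an admissible warp factor, such as $A_1$ or $A_2$, and vary the theory. We normalize $f(0)=0$ and $f_T(0)=1$, and require $J>0$ on $[0,H_\infty]$. The energy density and its DCE are \cite{GS,MLA}
\begin{align}\label{dce}
\rho=e^{2A}\big(\tfrac32P'-3U\big),\qquad S_C=-\int\bar f\ln\bar f\,d\omega,\qquad \bar f=\frac{|\hat\rho(\omega)|^2}{\max|\hat\rho|^2},
\end{align}
where $\hat\rho(\omega)=\int e^{i\omega y}\rho\,dy$. The sign and normalization of $\rho$ do not affect $S_C$.

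Let $\rho\ne0$ lie in the space $W^{1,1}$, which has norm $\int(|\rho|+|\rho'|)dy$. Put $\omega_0=\int|\rho'|dy/\max|\hat\rho|$. An integration by parts gives $\bar f\le\min(1,\omega_0^2/\omega^2)$. Since $-t\ln t\le(4/e)t^{3/4}$ on $[0,1]$, we find
\begin{align}\label{bound}
0<S_C\le\frac{24}{e}\,\omega_0\le\frac{24}{e}\,\frac{\int|\rho'|dy}{|\int\rho\,dy|}.
\end{align}
The first inequality is strict because $\bar f$ is continuous, reaches $1$, and tends to $0$ at infinity. The same majorant and dominated convergence show that $S_C$ is continuous on $W^{1,1}\setminus\{0\}$. By Eq.~(\ref{dce}), $S_C$ is therefore continuous when $J$ varies in $C^1[0,H_\infty]$.

\subsection{The case of unstable profiles}

Start from any theory, with functions $J$ and $F$. Choose $\chi_0>0$ with $\chi_0\max J<\frac12\min F$. Take a smooth function $0\le\chi\le1$ such that $\chi(t)=1$ for $t\le0$, $\chi(1)=0$, $0<\chi(t)\le\chi_0$ for $t>1$, and $\chi(t)=\chi_0$ for $t\ge2$. Define
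\begin{align}
J_R(H(y))=J(H(y))\,\chi(|y|-R).
\end{align}
This is a smooth function of $H^2$ on $[0,H_\infty^2]$, and the corresponding $F_R$ tends uniformly to $F$ as $R\to\infty$. For large $R$, Eq.~(\ref{neck}) therefore holds with $y_0=R+1$.

The change in $\rho$ is confined to $|y|\ge R$. There it is $O(e^{2A})$ uniformly in $R$, and so is its derivative. It thus tends to zero in $W^{1,1}$.

By the Weierstrass theorem, we can approximate $J_R$ in $C^1$ by polynomials in $H^2$ that are positive on $[0,H_\infty]$ and equal $1$ at $H=0$. Each defines a polynomial $f$. By the observation in Sec.~\ref{cubic}, good enough approximations are unstable.

\begin{result}\label{r6}
For every brane in the class just described there are unstable branes of polynomial theories, with exactly the same metric, whose DCE is arbitrarily close to its own.
\end{result}

Hence, even for a fixed metric, no open range of attained values of the DCE guarantees stability.

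\subsection{The case of concave profiles}

One could still try to use the DCE to choose among the stable theories. Consider $F=e^{-2sA}$ with $0<s<1$, which increases with $H>0$. Using $U=2HP-2\int_0^yPH'dy$, we get
\begin{align}\label{rhos}
\rho_s=e^{2(1-s)A}\Big[\tfrac32H'-3(2-s)H^2\Big]+6E,\qquad E=e^{2A}\int_0^yHH'e^{-2sA}dy .
\end{align}
The function $E\ge0$ obeys $E'+2HE=HH'e^{2(1-s)A}$. Integrating gives $E\le H_\infty^2/2$ and $\int_0^\infty2HE\,dy\le H_\infty^2/2$. Thus $E$ is bounded in $W^{1,1}$ uniformly in $s$.

The functions $H'$, $H^2$ and $e^{2(1-s)A}$ are bounded and have bounded total variation, again uniformly in $s$. So $\int|\rho_s'|dy$ stays bounded as $s\to1$. On the other hand, $H'$ is integrable and $\int H^2e^{2(1-s)A}dy\to\infty$, so $\int\rho_s\,dy\to-\infty$. By Eq.~(\ref{bound}), $S_C\to0$.

These $F$ diverge at $H_\infty$, so we must still approximate them by polynomials. Fix $s$. For $y\ge0$ put
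\begin{align}
F_R=\exp\Big[2s\int_0^yH(t)\,\vartheta(t-R)\,dt\Big],
\end{align}
where $\vartheta$ decreases smoothly from $1$ on $(-\infty,0]$ to $0$ on $[1,\infty)$. The change in $\rho$ is confined to $|y|\ge R$. There it and its derivative are $O(e^{2(1-s)A})$ uniformly in $R$, so it tends to zero in $W^{1,1}$.

Now $F_R$ is a smooth non-increasing function of $T$ on $[-12H_\infty^2,0]$. Approximate $dF_R/dT$ in $C^1$ by strictly negative polynomials, and integrate with $F(0)=1$ and $f(0)=0$. The resulting polynomial theories have $f_{TT}<0$ and $J\ge F\ge1$ on that interval. They are stable by Result~\ref{r3}, and their DCE approaches that of $\rho_s$.

\begin{result}\label{r7}
For every admissible warp factor, the infimum of the DCE over stable polynomial theories is zero, and it is not attained.
\end{result}

Minima within a fixed family, such as those found in Ref.~\cite{MLA}, are not excluded. However, each is undercut by another stable polynomial theory with the same metric.

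\section{Final remarks}
\label{sec3}

We reduced the linear stability of symmetric one-field branes in $f(T)$ gravity to the sign of the form (\ref{Q}). Its only term of indefinite sign is proportional to $-f_{TT}$. A theory inherits the unconditional stability of general relativity exactly when $f$ is concave. In any other theory, a sub-brane placed outside a central wall, in a region where $f_{TT}>0$, becomes tachyonic when it is contracted, with the mass given by Eq.~(\ref{C}) and Result~\ref{r2}.

For the standard warp factors, $T+kT^n$ is always stable, whereas $T+\alpha T^2+\beta T^3$ has an open set of unstable split branes. Neither the condition $f_T>0$ nor the DCE reveals these tachyons, and minimizing the DCE over stable polynomial theories selects none of them.

Our conclusions concern linear modes. The Lorentz modes $\Lambda_{ij}$ that drop out at this order may matter nonlinearly, and we have not addressed that question. We have also not located the exact boundary of the unstable region in the quadrant $\alpha,\beta>0$, although Result~\ref{r1} reduces it to a one-dimensional eigenvalue problem. The final state of the instability is a natural subject for further work.

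\end{document}
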